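\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bA}{\mathbb A}\newcommand{\bC}{\mathbb C}
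\newcommand{\bF}{\mathbb F}\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\gp}{\mathrm{gp}}\newcommand{\ku}{\mathrm{ku}}
\newcommand{\KU}{\mathrm{KU}}
\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\ }

\begin{document}

\title{A Dold--Thom theorem for moduli spaces of pure sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homotopy type, in the limit under direct sum, of Simpson's moduli spaces of semistable pure sheaves of positive codimension on a smooth complex projective variety. The dimension of the sheaves and their reduced Hilbert polynomial are arbitrary. The limit is a product of Eilenberg--MacLane spaces. Its homotopy groups are those of a $K$-theory spectrum with supports modulo the Bott element, and we show that this spectrum is built from Lawson's groups of algebraic cycles. For $d$-dimensional sheaves on $\bP^n$ the limit is $K(\bZ^{d+1},2)\times K(\bZ,4)\times\cdots\times K(\bZ,2n-2d)$. The main geometric input is that any family of pure sheaves over an affine base, with the given reduced Hilbert polynomial, deforms to a stable family after a stable family is added to it.
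\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The moduli space $M(P)$ of Gieseker semistable pure sheaves with Hilbert polynomial $P$ on a polarized complex variety $X$ is one of the basic objects of moduli theory. Compactified Jacobians, Beauville--Mukai systems and the spaces underlying Gopakumar--Vafa invariants are all of this form. Its construction is well understood, both through Geometric Invariant Theory \cite{simpson} and through the infinite dimensional GIT of Halpern-Leistner, Fernandez Herrero and Jones \cite{hhj}.

One inspiration for \cite{hhj} is the work of Atiyah and Bott \cite{ab} on bundles over a curve, whose purpose was to compute the \emph{topology} of the moduli space. That computation uses the smoothness of the stack of bundles. In general the stack of sheaves is singular and reducible, and little is known about the topology of $M(P)$. In this paper we compute it, in the limit under direct sum, for all sheaves of positive codimension.

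Two classical theorems indicate what form the answer should take.
\begin{enumerate}[(T1)]
\item For sheaves of dimension $0$ the moduli spaces are the symmetric powers of $X$. Their limit has homotopy groups $H_i(X,\bZ)$, $i\geq1$, by the theorem of Dold and Thom \cite{dt}.
\item The Chow varieties of $d$-dimensional cycles on $X$ form a monoid, with group completion $\cZ_d$. Lawson \cite{lawson} showed that for $X=\bP^n$ each component of $\cZ_d$ is $K(\bZ,2)\times\cdots\times K(\bZ,2n-2d)$. In general the groups $\pi_i\cZ_d=L_dH_{2d+i}(X)$ are the Lawson homology of $X$ \cite{friedlander}.
\end{enumerate}

Fix a polynomial $p\in\bQ[t]$ with leading term $t^d/d!$. Direct sum makes $M=\bigsqcup_{r\geq0}M(rp)$ a commutative topological monoid. We write $M^{\gp}$ for its group completion, and $M_\infty$ for the limit of its connected components under the embeddings $\cF\mapsto\cF\oplus\cS$ (Definition \ref{defn: limit}).

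We compare these with an invariant that involves neither stability nor a polarization. Let $\cK_d$ be the group completion of the homotopy type of the stack of \emph{all} coherent sheaves of dimension $\leq d$. This is a version with supports of the semi-topological $K$-theory of Friedlander and Walker \cite{fw}. It is a module over connective topological $K$-theory $\ku$, so the Bott element $\beta\in\pi_2\ku$ acts on it. Let $\Gamma_p\subset\pi_0\cK_d$ be the group of classes with Hilbert polynomial in $\bQ p$, and let $\cK_{d,p}\subset\cK_d$ be the union of the corresponding components.

\begin{thm}[= Theorems \ref{thm: cycles}, \ref{thm: main}]\label{thm:A}
Let $X$ be an integral Cohen--Macaulay complex projective variety of dimension $n$, and let $1\leq d<n$.
\begin{enumerate}[(1)]
\item For every polarization and every $p$ there is a cofiber sequence of spectra
\[\Sigma^2\cK_{d,p}\xrightarrow{\ \beta\ }\cK_{d,p}\longrightarrow M^{\gp},\]
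and $M_\infty$ is weakly equivalent to $\prod_{i\geq1}K\big(\pi_i(\cK_{d,p}/\beta),i\big)$.
\item For $1\leq j\leq n$ the Hilbert--Chow morphism gives a cofiber sequence
\[\cK_{j-1}\longrightarrow\cK_j\longrightarrow\cZ_j.\]
\end{enumerate}
\end{thm}

Part (2) makes part (1) computable whenever the Lawson homology of $X$ is known.

\begin{thm}[= Corollaries \ref{coroll: independence}--\ref{coroll: quintic}]\label{thm:B}
In the setting of Theorem \ref{thm:A}, the following hold.
\begin{enumerate}[(1)]
\item The groups $\pi_iM_\infty$ for $i\neq2$, and the rational homotopy type of $M_\infty$, depend only on $X$ and $d$.
\item If $X$ is smooth and has an affine paving, for instance if it is a projective space or a flag variety, then
\[M_\infty\simeq K(\bZ^d,2)\times\prod_{i=1}^{n-d}K\big(H_{2d+2i}(X,\bZ),2i\big).\]
\item If $X$ is a smooth surface, then $M_\infty\simeq K(\KU^1(X),1)\times K(\KU^0(X)/\Gamma_p,2)$.
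\item If $X$ is a very general quintic threefold and $d=1$, then the third Betti numbers of the connected components of $M$ are unbounded.
\end{enumerate}
\end{thm}

\begin{remark}
Like Lawson's theorem, these results describe a limit. We do not prove that the homology of the individual spaces stabilizes, and part (4) shows that in general it does not. The hypothesis $d<n$ cannot simply be dropped from Theorem \ref{thm:A}(1), because for $d=n$ Bogomolov's inequality rules out some polynomials $p$ altogether.
\end{remark}

\subsection{Stabilization by direct sums}
The proof consists of three comparisons.

The first is between the semistable locus and the stack of all sheaves (Section \ref{section: stabilization}). We do not analyze the unstable strata. Given a family $\cF$ with reduced Hilbert polynomial $p$, however unstable, we construct a family $\cS$ of stable sheaves with the same reduced Hilbert polynomial and a deformation of $\cF\oplus\cS$ over $\bA^1$ that is stable away from the origin. The support of $\cS$ moves with that of $\cF$, and this is where $d<n$ is used.

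The second is between the semistable stack and its good moduli space (Section \ref{section: good moduli}). A polystable sheaf has the form $\bigoplus V_i\otimes\cF_i$ with $\cF_i$ stable, and the moduli space remembers only the dimensions of the vector spaces $V_i$. We show that, on homotopy types, the moduli space is the base change of the stack from the semiring of vector spaces to $\bN$. After group completion this is reduction modulo $\beta$.

The third is between sheaves and cycles (Section \ref{section: cycles}). Over a fixed support, a sheaf modulo sheaves of smaller dimension is a collection of modules over function fields. Such modules contribute only their ranks, because the space of rational maps to $\GL_r$ is contractible. The properness of Quot schemes then allows the support to vary.

\subsection{Comparison with earlier work}
For bundles of degree zero on a curve, Ramras \cite{ramras} computed the limit of the moduli spaces. He used Yang--Mills theory together with T.~Lawson's Bott cofiber sequence for unitary representations of a finitely generated group \cite{tlawson}. That sequence is the model for Theorem \ref{thm: bott}, although our proof is different.

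For one-dimensional sheaves on surfaces there are more precise results about cohomology and intersection cohomology. These include stabilization on del Pezzo surfaces \cite{pssz} and $\chi$-independence on toric del Pezzo and symplectic surfaces \cite{ms,dhksv}. To our knowledge, the limiting homotopy type of the coarse spaces of pure sheaves with $0<d<n$ has not appeared in the literature, even for curves in $\bP^3$.

On the side of stacks, Blanc \cite{blanc} showed that the stack of all perfect complexes realizes semi-topological $K$-theory, and Gross \cite{gross} used this to compute its homology. The spectrum $\cK_0$ goes back to Segal \cite{segal} and Walker \cite{walker}. See \cite{hjnty} for a motivic counterpart. Theorem \ref{thm:A}(2) is an analogue, for flat families on a projective variety, of the description of the layers of the motivic filtration on $K$-theory \cite{fs,levine,fhw}. We prove it directly. The idea of passing to sheaves modulo modifications along divisors comes from the stack of rational maps in \cite{hhj}, and the contractibility that we need is an elementary case of the phenomenon studied by Gaitsgory \cite{gaitsgory}.

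\section{Preliminaries}

\subsection{Notation}
We work over $\bC$. Except in Section \ref{section: good moduli}, $X$ is an integral Cohen--Macaulay projective variety of dimension $n$. We fix a very ample line bundle $\cO(1)$. Replacing it by $\cO(\delta)$, and $p(t)$ by $\delta^{-d}p(\delta t)$, changes none of the moduli problems below.

The letter $T$ denotes an affine scheme of finite type, and $\tau$ a closed point of $T$. A \emph{family} is a $T$-flat coherent sheaf on $X\times T$. We will often use that a map of families which is injective on all fibers has flat cokernel.

We write $P_{\cG}$ for the Hilbert polynomial of a sheaf $\cG$. If $\dim\cG\leq d$, we define $\rk\cG$ by $P_\cG=\rk\cG\cdot t^d/d!+\cdots$. For $d\geq1$ we also define $\varepsilon(\cG)$ and $\deg\cG$ by
\[\varepsilon(\cG):=P_\cG-\rk\cG\cdot p=\deg\cG\cdot\frac{t^{d-1}}{(d-1)!}+\cdots.\]
Thus degrees are measured relative to $p$. The degree is additive, is nonnegative on sheaves of dimension $<d$, and satisfies $\deg\cG(k)=\deg\cG+k\rk\cG$.

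``Pure'' means pure of dimension $d$. A nonzero pure sheaf with $\varepsilon=0$ is \emph{slope stable} if all of its nonzero proper pure quotients have positive degree. This implies Gieseker stability. We call a pure sheaf \emph{negative} if all of its nonzero subsheaves have negative degree. Subsheaves and direct sums of negative sheaves are negative.

\begin{lemma}[Grothendieck, {\cite[Lemma 1.7.9]{hl}}]\label{lemma: grothendieck}
Let $\cG$ range over a bounded set of sheaves of dimension $\leq d$. There is a constant $C$ such that $\deg\cQ\geq-C\rk\cQ$ for every pure quotient $\cQ$ of every $\cG$. The pure quotients with $\deg\cQ\leq0$ form a bounded set. In particular, if the $\cG$ are pure, then all $\cG(-\ell)$ are negative for $\ell\gg0$.
\end{lemma}

We have open immersions of stacks
\[\cM\subset\Coh^d_p\subset\Coh^d\subset\Coh^{\leq d}.\]
From right to left, these parametrize sheaves of dimension $\leq d$, pure sheaves, pure sheaves with $\varepsilon=0$, and semistable sheaves with $\varepsilon=0$. Each contains the zero sheaf. The part $\cM(rp)$ of $\cM$ with Hilbert polynomial $rp$ is a quotient of a quasi-projective scheme by a general linear group, and it has a projective good moduli space $M(rp)$. The points of $M(rp)$ are the polystable sheaves \cite{simpson,hl}.

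\subsection{Homotopy types of stacks}\label{subsection: realization}
Colimits of spaces are homotopy colimits. The \emph{realization} of a presheaf of spaces $\cY$ on smooth affine schemes is $|\cY|=\colim_{T\to\cY}T(\bC)$. This functor preserves colimits and finite products, and it inverts $\bA^1$-homotopy equivalences and Zariski-local equivalences \cite{di}. It sends every separated scheme $Y$ of finite type, singular or not, to $Y(\bC)$ \cite[Thm.~3.18]{blanc}. It therefore sends $[Y/\GL_N]$ to the Borel construction. Nilpotents play no role, and we pass to reduced stacks when convenient.

All of our stacks are increasing unions of open substacks that are quotients by products of general linear groups. Given a morphism from such a stack $\cY$ to a scheme $B$ and a subset $U\subset B(\bC)$, we write $|\cY|_U$ for the homotopy type of the preimage of $U$, computed by Borel constructions.

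We will approximate stacks by Quot schemes as follows. Fix a polynomial $P$ and integers $m,N$. Let
\begin{equation}\label{eqn: quot}
Q^\circ\subset Q=\Quot(\cO(-m)^{\oplus N},P)
\end{equation}
be the open set of $m$-regular quotients $\cF$ for which $\bC^N\to H^0(\cF(m))$ is surjective. Then $Q^\circ$ is a fiber bundle over the stack of $m$-regular sheaves with Hilbert polynomial $P$. Its fibers are spaces of surjective matrices, so they are $2(N-P(m))$-connected.

We identify grouplike $E_\infty$-spaces with connective spectra. For an $E_\infty$-monoid $A$, the group completion theorem \cite{mcduff} says that $H_*(A^{\gp})=H_*(A)[(\pi_0A)^{-1}]$. Realization commutes with bar constructions. Hence it preserves group completions and cofiber sequences of connective spectra.

\begin{defn}\label{defn: limit}
Choose a point in each connected component of $M$, and list these points as $\cS_1,\cS_2,\dots$, repeating each infinitely often. Let $M_i$ be the connected component containing $\cS_1\oplus\cdots\oplus\cS_i$. We define $M_\infty$ to be the union of the $M_i$ along the closed embeddings of spaces $\cF\mapsto\cF\oplus\cS_{i+1}$.
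\end{defn}

The space $M_\infty$ is the identity component of the commutative topological monoid obtained from $M$ by inverting the $\cS_i$. This monoid is grouplike, so the group completion theorem identifies it with $M^{\gp}$. A connected commutative topological monoid is weakly equivalent to a product of Eilenberg--MacLane spaces \cite{dt}. Therefore
\begin{equation}\label{eqn: EM}
M_\infty\simeq\prod_{i\geq1}K(\pi_iM^{\gp},i).
\end{equation}

\subsection{Hypersurfaces in families}
We use Benoist's quantitative Bertini theorem \cite{benoist}. If $Y\subset\bP^N$ is integral of dimension $\geq2$, then outside a subset of codimension $\geq k-1$ in the space of forms $G$ of degree $k$, the scheme $Y\cap V(G)$ is irreducible, generically reduced and of codimension one in $Y$. Statements like the following are also found in \cite{gll}.

\begin{lemma}\label{lemma: bertini}
Let $Y,Z\subset X\times T$ be closed subschemes, and let $e\geq1$.
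\begin{enumerate}[(a)]
\item If $\dim Y_\tau\leq e$ and $\dim Z_\tau<e$ for all $\tau$, then there are $a>0$ and $f\in H^0(I_Z(a))$ such that the fibers of $Y\cap V(f)$ have dimension $<e$.
\item If moreover the $Y_\tau$ are integral and Cohen--Macaulay of dimension $e\geq2$, and $\dim Z_\tau\leq e-2$, then we can arrange that the fibers of $Y\cap V(f)$ are integral.
\end{enumerate}
If $Z$ is empty, we may take for $f$ a general form of any degree $\geq\dim T+2$.
\end{lemma}

\begin{proof}
Multiply generators of a globally generated twist of $I_Z$ by the homogeneous coordinates. This gives sections $f_0,\dots,f_N$ of some $I_Z(\ell)$ that embed each $X\setminus Z_\tau$ in $\bP^N$. If $Z$ is empty, use the coordinates themselves. We take $f=G(f_0,\dots,f_N)$, with $G$ a form of degree $k\geq\dim T+2$.

Fix $\tau$. In (a), no $e$-dimensional component of $Y_\tau$ lies in $Z_\tau$, so vanishing on such a component imposes at least $k+1$ conditions on $G$. In (b), apply Benoist's theorem to the closure of the image of $Y_\tau\setminus Z_\tau$. For $G$ outside a set of codimension $\geq k-1$, the scheme $Y_\tau\cap V(f)$ is a nonempty Cohen--Macaulay divisor. None of its components lies in $Z_\tau$, so it is irreducible and generically reduced, hence integral.

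In both cases the bad pairs $(\tau,G)$ form a constructible set whose fibers over $T$ have codimension $>\dim T$. A general $G$ therefore works for all $\tau$.
\end{proof}

By repeated use of (a), every closed subscheme of $X\times T$ with fibers of dimension $\leq d$ lies in a relative complete intersection of dimension $d$. Since $X$ is Cohen--Macaulay, relative complete intersections are flat and have Cohen--Macaulay fibers.

\subsection{$K$-theory with supports and cycle groups}
Let $\cV=\bigsqcup_rB\GL_r(\bC)$ be the realization of the stack of vector spaces. It is an $E_\infty$-semiring with $\cV^{\gp}=\ku$, and the realizations of our stacks of sheaves are $\cV$-modules. Let $\Ch_d$ be the disjoint union of the Chow varieties of effective $d$-cycles on $X$. The Chow form of a family defines an additive morphism $\Coh^{\leq d}\to\Ch_d$ over reduced bases \cite{fogarty}.

\begin{defn}
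We set $\cK_d:=|\Coh^{\leq d}|^{\gp}$ and $\cZ_d:=\Ch_d(\bC)^{\gp}$.
\end{defn}

\begin{lemma}\label{lemma: K-theory}
Let $\cY$ be a stack of sheaves on $X$ defined by a fiberwise condition that is closed under extensions, and let $\mathsf E(T)$ be the exact category of families in $\cY(T)$. Then $|\cY|^{\gp}$ is the realization of the presheaf $T\mapsto K(\mathsf E(T))$.
\end{lemma}

\begin{proof}
The delooping of $K(\mathsf E(T))$ is Waldhausen's simplicial groupoid, whose $s$-simplices are filtered families with $s$ graded pieces in $\mathsf E(T)$. The bar construction of $\cY$ maps to it by forming split filtrations. In each degree $s$, passing to the associated graded is a left inverse of this map. The Rees construction shows that it is also a right inverse up to $\bA^1$-homotopy. So the map is an equivalence after realization.
\end{proof}

We will combine this with Quillen's resolution theorem \cite{quillen}: a full subcategory of an exact category has the same $K$-theory if it is closed under extensions and kernels of admissible epimorphisms, and every object has a finite resolution by its objects. For example, if $T$ is smooth, then all families and all coherent sheaves on $X\times T$ have the same $K$-theory. For smooth $X$ it follows that $\cK_n$ is the semi-topological $K$-theory of $X$ \cite[Thm.~2.3]{ah}.

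\begin{lemma}\label{lemma: pure}
The map $|\Coh^d|^{\gp}\to\cK_d$ is an equivalence.
\end{lemma}

\begin{proof}
A family of dimension $\leq d$ is a module over some relative complete intersection $Z$ of dimension $d$. It is therefore a quotient of a pure family $\cO_Z(-m)^{\oplus N}$. The kernel is a family whose fibers are subsheaves of pure sheaves. Now apply the resolution theorem and Lemma \ref{lemma: K-theory}.
\end{proof}

\section{Stabilization of families of pure sheaves}\label{section: stabilization}

In this section $1\leq d<n$. Our main goal is the following theorem.

\begin{thm}\label{thm: stabilization}
Let $\cF$ be a family of pure sheaves over $T$ with constant Hilbert polynomial. There are pure families $\cS$ over $T$ and $\Phi$ over $T\times\bA^1$ such that:
\begin{enumerate}[(a)]
\item $\varepsilon(\Phi)=0$ and $\Phi|_{T\times0}\cong\cF\oplus\cS$;
\item the fiber $\Phi_{\tau,u}$ is slope stable whenever $u\neq0$;
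\item if $\varepsilon(\cF)=0$, then every $\cS_\tau$ is slope stable with $\varepsilon(\cS_\tau)=0$.
\end{enumerate}
\end{thm}

\subsection{Two auxiliary constructions}
The first lemma will let us reach the reduced Hilbert polynomial $p$ exactly. It is a relative form of Macaulay's lexicographic ideals, as used in \cite{hartshorne}.

Let $D\subset X\times T$ be a relative complete intersection of dimension $d$. Suppose that $x_1,\dots,x_d$ are sections of $\cO(1)$ such that each $D_j=D\cap V(x_1,\dots,x_j)$ has fibers of dimension $d-j$. Let $P_j$ be the Hilbert polynomial of $D_j$, where $D_0=D$. Then $P_{j+1}(t)=P_j(t)-P_j(t-1)$.

\begin{lemma}\label{lemma: macaulay}
Let $w$ range over an infinite set of positive integers. Let $R_w=P_0+\sum_{i=1}^d\rho_iP_i$, where the integers $\rho_i=\rho_i(w)$ satisfy
\[\rho_1=-\gamma w+O(1),\qquad\rho_2=-\gamma'w^3+O(w^2)\ \text{ if }d\geq2,\qquad\rho_i=O(w^{i+1})\]
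for some $\gamma,\gamma'>0$. Put $e_0=1-\rho_1$. For $w\gg0$ there is a family $\cA$ with Hilbert polynomial $R_w$ such that
\[x_1\cO_D(-e_0)\subset\cA\subset\cO_D(1-e_0),\]
and the second inclusion is injective on fibers.
\end{lemma}

\begin{proof}
Define integers $e_1,\dots,e_{d-1}$ recursively by
\[e_i=1-\rho_{i+1}+\sum_{j<i}(-1)^{i+1-j}\binom{e_j}{i+1-j}.\]
Since $P_j(t-e)=\sum_{a=0}^{d-j}(-1)^a\binom eaP_{j+a}(t)$, this recursion says that
\begin{equation}\label{eqn: macaulay}
R_w(t)=\sum_{j=0}^{d-1}P_j(t-e_j)+P_d.
\end{equation}
We have $e_0\sim\gamma w$ and $e_1\sim\gamma'w^3$. For $i\geq2$ we claim that $e_i\sim e_{i-1}^2/2$, so that $e_i$ has order $w^{3\cdot2^{i-1}}$. Indeed, by induction the terms with $1\leq j\leq i-2$ have order $w^{3\cdot2^{j-1}(i+1-j)}$. The term with $j=0$ and $\rho_{i+1}$ are $O(w^{i+2})$. All of these exponents are smaller than $3\cdot2^{i-1}$. Hence $e_0<\cdots<e_{d-1}$ for $w\gg0$.

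Set $\cA_{d-1}=\cO_{D_{d-1}}(1-e_{d-1})$. For $j=d-2,\dots,0$, let $\cA_j\subset\cO_{D_j}(1-e_j)$ be the preimage of
\[x_{j+2}^{\,e_{j+1}-e_j}\cdot\cA_{j+1}\subset\cO_{D_{j+1}}(1-e_j).\]
The section $x_{j+2}$ is a nonzerodivisor on the fibers of $D_{j+1}$, so there are exact sequences
\[0\to\cO_{D_j}(-e_j)\xrightarrow{x_{j+1}}\cA_j\to\cA_{j+1}\to0.\]
By descending induction, $\cA_j$ is flat and its inclusion in $\cO_{D_j}(1-e_j)$ is injective on fibers. The Hilbert polynomial of $\cA=\cA_0$ is the right side of \eqref{eqn: macaulay}.
\end{proof}

The second lemma will remove destabilizing quotients. Let $\cG$ be a pure sheaf. We call a map $s:\cO(-m)\to\cG$ \emph{good} if every nonzero pure quotient of $\coker(s)$ has positive degree.

\begin{lemma}\label{lemma: good sections}
Let $\cG$ be a pure family over $T$. For $m\gg0$ and every $s\in H^0(\cG(m))$, there is $v\in H^0(\cG(m))$ such that $s+\lambda v$ is good on every fiber for every $\lambda\in\bC^*$.
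\end{lemma}

\begin{proof}
By Lemma \ref{lemma: grothendieck}, the nonzero pure quotients $\cG_\tau\twoheadrightarrow\cQ$ with $\deg\cQ\leq0$ are parametrized by a scheme $H$ of finite type. Choose a finite dimensional space $V_0$ of sections generating some $\cG(m_0)$. Let $V\subset H^0(\cG(m))$ be spanned by the products of $V_0$ with forms of degree $m-m_0$.

For each $\cQ$ in $H$, some element of $V_0$ has nonzero image in $\cQ(m_0)$, and this image has support of dimension $d\geq1$. Hence $V\to H^0(\cQ(m))$ has rank at least $m-m_0+1$. For fixed $(\cQ,\lambda)$, the $v\in V$ for which $s+\lambda v$ vanishes in $\cQ(m)$ therefore form an affine subspace of at least that codimension, or the empty set. If $m-m_0>\dim H$, a general $v$ lies in none of these subspaces.
\end{proof}

\subsection{Proof of the stabilization theorem}

\begin{proof}[Proof of Theorem \ref{thm: stabilization}]
Replace $\cO(1)$ by $\cO(\delta)$ with $\delta\geq\dim T+2$. The last assertion of Lemma \ref{lemma: bertini} then supplies sections of $\cO(a)$ for every $a\geq1$.

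\step{Step 1: the supports.}
Apply Lemma \ref{lemma: bertini}(b) $n-d-1$ times, with $Z$ defined by the annihilator of $\cF$. We get a relative complete intersection $\Sigma\subset X\times T$ with integral fibers of dimension $d+1$, such that $\cF$ is an $\cO_\Sigma$-module. Let $\sigma$ be the degree of these fibers.

By Lemma \ref{lemma: bertini}(a), there are relative divisors $D',D\subset\Sigma$ cut out by sections of $\cO(3)$ such that no component of $D_\tau$ lies in $D'_\tau\cup\operatorname{Supp}\cF_\tau$. The same lemma gives $x_1,\dots,x_d$ for $D$ as above. The group $\Lambda=\bZ P_1+\cdots+\bZ P_d$ is a lattice of full rank in the space of rational polynomials of degree $<d$.

\step{Step 2: a negative cover of $\cF$.}
Choose $\ell>0$ such that the fibers of $\cF(-\ell)$, $\cO_{D'}(-\ell)$ and $\cO_D(-\ell)$ are negative. Choose $q\geq h^0(\cO_X(\ell))$ such that $q\,\varepsilon(\cF(-\ell))$ and $q\,\varepsilon(\cO_D)$ lie in $\Lambda$. Set
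\[\cE=\cF(-\ell)^{\oplus q}\oplus\cO_{D'}(-\ell)^{\oplus(q-1)}.\]
Since $\varepsilon(\cO_{D'}(-\ell))\equiv\varepsilon(\cO_D)$ modulo $\Lambda$, we have
\begin{equation}\label{eqn: lattice}
\varepsilon(\cE)+\varepsilon(\cO_D)\in\Lambda.
\end{equation}
Multiplication by sections of $\cO(\ell)$ on the first summand gives a surjection $\pi:\cE\to\cF$. Let $\cN$ be its kernel. Both $\cE$ and $\cN$ are families of negative sheaves.

Let $Z\subset X\times T$ now denote the subscheme defined by the annihilator of $\cE\oplus\cO_D$. Its fibers have dimension $d$. Everything chosen so far stays fixed from now on.

\step{Step 3: the Hilbert polynomial.}
Let $w$ be a large even integer. By Lemma \ref{lemma: bertini}(b), there is a section $g$ of $\cO(w)$ such that $W=\Sigma\cap V(g)$ has integral fibers of dimension $d$. They have degree $w\sigma$, so for large $w$ no $W_\tau$ lies in $Z_\tau$.

Put $k=w/2+a$ and $m=w/2-a$, where the integer $a$ will be chosen independently of $w$. The Hilbert polynomial of $\cO_W(k)$ is $P_\Sigma(t+k)-P_\Sigma(t-m)$. Taylor's formula gives
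\begin{equation}\label{eqn: taylor}
\varepsilon(\cO_W(k))=w\big(P_\Sigma'(t+a)-\sigma p(t)\big)+\sum_{i\geq3\text{ odd}}\frac{w^i}{2^{i-1}i!}P_\Sigma^{(i)}(t+a).
\end{equation}
This is a polynomial in $w$ without constant term, so it lies in $\Lambda$ when $w$ is sufficiently divisible. For such $w$, \eqref{eqn: lattice} shows that
\[R_w:=P_0-\varepsilon(\cO_D)-\varepsilon(\cE)-\varepsilon(\cO_W(k))=P_0+\sum_{i=1}^d\rho_iP_i\]
with integers $\rho_i$.

The coefficient of $t^{d-1}/(d-1)!$ in $P'_\Sigma(t+a)-\sigma p(t)$ is $\sigma(a+c)$, for a rational number $c$ independent of $a$. Choose $a$ with $0<a+c\leq1$. The polynomial $P_j$ has leading term $3\sigma t^{d-j}/(d-j)!$, and $P_\Sigma^{(i)}$ has degree $d+1-i$. So \eqref{eqn: taylor} gives
\[\rho_1=-\frac{a+c}{3}\,w+O(1),\qquad\rho_2=-\frac{w^3}{72}+O(w)\ \text{ if }d\geq2,\qquad\rho_i=O(w^{i+1}).\]
For large $w$, Lemma \ref{lemma: macaulay} yields a family $\cA\subset\cO_D(1-e_0)$ with
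\begin{equation}\label{eqn: balance}
\varepsilon(\cE)+\varepsilon(\cA)+\varepsilon(\cO_W(k))=0.
\end{equation}
Here $e_0\to\infty$ and $e_0\leq w/3+O(1)$, so we may assume that $\ell<e_0\leq m$. Then the fibers of $\cA$ are negative. Moreover $s_\cA=x_1^{m+1-e_0}$ is a map $\cO(-m)\to\cA$ that is surjective at the generic points of every $D_\tau$.

\step{Step 4: the deformation.}
For large $w$, Lemma \ref{lemma: good sections} gives a section $s\in H^0(\cN(m))$ that is good on every fiber. Applied again, it gives $v\in H^0(\cE(m))$ such that $s+\lambda v$ is good on every fiber of $\cE$ for all $\lambda\neq0$.

Let $u$ be the coordinate on $\bA^1$, and consider the family
\[\widetilde\cE=\ker\big((\pi,-u):\cE\oplus\cF\to\cF\big)\]
over $T\times\bA^1$. The pair $\widetilde s=(s+u^2v,\,u\,\pi(v))$ is a section of $\widetilde\cE(m)$. At $u=0$ we have $\widetilde\cE=\cN\oplus\cF$ and $\widetilde s=(s,0)$. For $u\neq0$, the first projection identifies $(\widetilde\cE,\widetilde s)$ with $(\cE,s+u^2v)$. We define
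\begin{align*}
\Phi&=\coker\big((\widetilde s,s_\cA,g):\cO_\Sigma(-m)\to\widetilde\cE\oplus\cA\oplus\cO_\Sigma(k)\big),\\
\cS&=\coker\big((s,s_\cA,g):\cO_\Sigma(-m)\to\cN\oplus\cA\oplus\cO_\Sigma(k)\big).
\end{align*}
These are extensions of $\cO_W(k)$ by $\widetilde\cE\oplus\cA$ and by $\cN\oplus\cA$, so they are pure families. Part (a) follows from the construction and \eqref{eqn: balance}.

\step{Step 5: stability.}
Fix $\tau$ and drop it from the notation. Let $\Psi$ be either $\Phi_u$ with $u\neq0$, or $\cS$ when $\varepsilon(\cF)=0$. In both cases $\varepsilon(\Psi)=0$, and
\[\Psi=\coker\big((s_\cG,s_\cA,g):\cO_\Sigma(-m)\to\cG\oplus\cA\oplus\cO_\Sigma(k)\big)\]
for a subsheaf $\cG\subset\cE$ with a good section $s_\cG$. Consider an exact sequence $0\to\Psi'\to\Psi\to\cQ\to0$ of nonzero pure sheaves. We must show that $\deg\cQ>0$. The sheaf $\Psi$ has length one at the generic point of $W$, so one of $\Psi'$ and $\cQ$ vanishes there.

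If $\Psi'$ vanishes there, then $\Psi'\to\cO_W(k)$ is zero. Thus $\Psi'$ lies in the negative sheaf $\cG\oplus\cA$, and $\deg\cQ=-\deg\Psi'>0$.

If $\cQ$ vanishes there, then the cokernel of $\cG\oplus\cA\to\cQ$ has dimension $<d$. As $\cQ$ is pure, it is an $\cO_Z$-module. The image $\cL\subset\cQ$ of $\cO_\Sigma(k)$ is therefore a pure quotient of $\cO_Z(k)$. By Lemma \ref{lemma: grothendieck},
\[\deg\cL\geq(k-C)\rk\cL\]
for a constant $C$ independent of $\tau$ and $w$. We may assume that $k>C$.

Let $\cQ'$ be the quotient of $\cQ/\cL$ by its largest subsheaf of dimension $<d$. It is a pure quotient of $\cG\oplus\cA$ in which $(s_\cG,s_\cA)$ vanishes. At a generic point of $D$, the sheaf $\cG$ is zero and $s_\cA$ generates $\cA$, so $\cQ'$ is zero. By purity, $\cA\to\cQ'$ is the zero map. Hence $\cQ'$ is a quotient of $\coker(s_\cG)$, and it is either zero or of positive degree. At least one of $\cL$ and $\cQ'$ is nonzero, so $\deg\cQ\geq\deg\cL+\deg\cQ'>0$.
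\end{proof}

\subsection{The homotopy type of the semistable locus}

\begin{thm}\label{thm: stack}
The map $|\cM|^{\gp}\to\cK_{d,p}$ is an equivalence.
\end{thm}

\begin{proof}
Put $A=|\cM|$ and $B=|\Coh^d_p|$. Theorem \ref{thm: stabilization}, with $T$ a point, shows that every pure sheaf is a direct summand of one with $\varepsilon=0$. So inverting $\pi_0B$ in $H_*(|\Coh^d|)$ inverts all components. The summand of this localization indexed by $\Gamma_p$ is $H_*(B)[(\pi_0B)^{-1}]$. By Lemma \ref{lemma: pure} and the group completion theorem, $B^{\gp}\simeq\cK_{d,p}$.

It remains to show that the cofiber $C$ of the map of spectra $A^{\gp}\to B^{\gp}$ vanishes. By Theorem \ref{thm: stabilization}, every element of $\pi_0B$ lands in the image of $\pi_0A$ after adding an element of $\pi_0A$. Hence $\pi_0C=0$, and
\begin{equation}\label{eqn: relative homology}
H_*(B^{\gp},A^{\gp})=H_*(B,A)[(\pi_0A)^{-1}].
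\end{equation}

There is a canonical map of pairs $c:(B^{\gp},A^{\gp})\to(\Omega^\infty C,*)$. For a map of pairs $f:(Y,Y')\to(B^{\gp},A^{\gp})$, let $[f]\in C^0(Y,Y')$ be the class of $c\circ f$. This class is additive in $f$, and it vanishes when $f$ factors through $(A^{\gp},A^{\gp})$.

Let $\cF$ be a family in $\Coh^d_p(T)$ with constant Hilbert polynomial, and let $T^{\rm ss}\subset T$ be its semistable locus. We regard $\cF$ as a map of pairs on $(T,T^{\rm ss})$. Take $\cS$ and $\Phi$ as in Theorem \ref{thm: stabilization}. The family $\Phi$ is semistable over $T^{\rm ss}\times\bA^1$, so it is a homotopy of maps of pairs. Since $\cS$ and $\Phi_1$ are semistable over all of $T$,
\[[\cF]=[\cF]+[\cS]=[\Phi_0]=[\Phi_1]=0.\]
The same holds after translating $\cF$ by a point of $A^{\gp}$.

Every class in $H_*(B,A)$ is a sum of classes coming from such pairs $(T,T^{\rm ss})$. To see this, take the locus of pure quotients in the scheme $Q^\circ$ of \eqref{eqn: quot}, with $m$ and then $N$ large, and replace it by an affine torsor under a vector bundle (Jouanolou's device). By \eqref{eqn: relative homology}, the map $c$ is therefore zero on homology.

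On the other hand, $c$ induces isomorphisms $\pi_i(B^{\gp},A^{\gp})\cong\pi_iC$ for $i\geq1$. So the Hurewicz maps of the connected infinite loop space $\Omega^\infty C$ all vanish. The Hurewicz theorem gives $C=0$.
\end{proof}

\section{Good moduli spaces and the Bott element}\label{section: good moduli}

In this section $X$ may be any projective scheme, and $d\geq0$ and $p$ are arbitrary. Tensor products are taken in the $\infty$-category of $E_\infty$-monoids, on which group completion is a symmetric monoidal left adjoint \cite{ggn}. Dimension defines a map of semirings $\cV\to\bN$.

\begin{thm}\label{thm: bott}
The natural map $|\cM|\otimes_\cV\bN\to M$ is an equivalence. Consequently, $M^{\gp}$ is the cofiber of $\beta:\Sigma^2|\cM|^{\gp}\to|\cM|^{\gp}$.
\end{thm}

We will check this locally on $M$, using the following lemma.

\begin{lemma}\label{lemma: kempf-ness}
Let $\cY=[Y/G]$, with $Y$ affine of finite type and $G$ reductive. Let $Y/\!/G\to B$ be a finite morphism to an affine scheme $B\subset\bA^N$, and let $b\in B(\bC)$.
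\begin{enumerate}[(a)]
\item If $U$ is the intersection of $B$ with a small enough open ball around $b$, then $|\cY|_b\to|\cY|_U$ is an equivalence.
\item The map $\bigsqcup_yB\!\operatorname{Aut}(y)\to|\cY|_b$ is an equivalence, where $y$ runs over the closed points of $\cY$ above $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $Y$ in a representation of $G$ with a norm invariant under a maximal compact subgroup $G_c$. Let $Y_0\subset Y(\bC)$ be the Kempf--Ness set, which is real algebraic. By \cite{neeman,schwarz}, the map $Y_0/G_c\to(Y/\!/G)(\bC)$ is a homeomorphism, and $Y(\bC)$ has a $G_c$-equivariant deformation retraction onto $Y_0$ that moves each point within the closure of its orbit. We may therefore compute $|\cY|_U$ and $|\cY|_b$ as Borel constructions for $G_c$ acting on subsets of $Y_0$.

The squared distance to $b$ is a proper semialgebraic function on $Y_0$. The inclusion of its zero set in a small sublevel set is thus a homotopy equivalence, which proves (a). The zero set consists of one $G_c$-orbit in each closed $G$-orbit above $b$, and each of these $G$-orbits retracts onto its $G_c$-orbit. This proves (b).
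\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: bott}]
We first write the tensor product as a colimit. Let $\cC$ be the $\infty$-category of pairs $(I,a)$, where $I$ is a finite set and $a\in\bN^I$. The space of morphisms $(I,a)\to(J,a')$ is the space of matrices $(V_{ji})\in\cV^{J\times I}$ with $a_i=\sum_ja'_j\dim V_{ji}$. A $\cV$-module $A$ defines a functor $(I,a)\mapsto A^I$ on $\cC$ by matrix multiplication.

Every $\cV$-module is the sifted colimit of the finitely generated free modules mapping to it, and sifted colimits of modules are computed on underlying spaces. Since $\cV^I\otimes_\cV\bN=\bN^I$, the space $A\otimes_\cV\bN$ is the coend of $A^I\times\bN^I$ over these free modules. In other words,
\[A\otimes_\cV\bN\simeq\colim_{(I,a)\in\cC}A^I.\]
Let $\cC_+\subset\cC$ be the full subcategory where all $a_i$ are positive. Its inclusion has a left adjoint, which deletes the indices with $a_i=0$. So we may take the colimit over $\cC_+$.

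For $(I,a)\in\cC_+$, map the stack $\cM^I$ to $M$ by $(\cF_i)\mapsto\bigoplus\cF_i^{\oplus a_i}$. Matrices of vector spaces act by morphisms of stacks over $M$. For $U\subset M$ we can therefore define
\[L_U=\colim_{(I,a)\in\cC_+}|\cM^I|_U,\]
and $L_M=|\cM|\otimes_\cV\bN$.

We claim that $L_b$ is contractible for each point $b\in M$. Let $\cG_1,\dots,\cG_s$ be the distinct stable summands of $b$. They generate a submonoid $\bN^s\subset M$ that is closed under direct summands. By Lemma \ref{lemma: kempf-ness}(b), the map $\cV^s\to|\cM|$ given by $(V_j)\mapsto\bigoplus V_j\otimes\cG_j$ is an equivalence on the fibers over each point of $\bN^s$. As all $a_i$ are positive, only these fibers enter into $L_b$. Hence $L_b$ is the fiber over $b$ of $\cV^s\otimes_\cV\bN=\bN^s$, which is a point.

Now let $b\in M(rp)$. The part of $\cM^I$ over $M(rp)$ is a disjoint union of products $\prod\cM(r_ip)$ with $\sum a_ir_i=r$. After omitting the trivial factors with $r_i=0$, only finitely many stacks over $M(rp)$ occur as $(I,a)$ varies. Their good moduli spaces are projective and have finite fibers over $M(rp)$, so they are finite over it. We apply Lemma \ref{lemma: kempf-ness}(a) over an affine neighborhood of $b$ to all of these stacks, and to that neighborhood itself. It shows that $b$ has arbitrarily small contractible open neighborhoods $U$ with $L_U\simeq L_b\simeq *$.

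These open sets form a basis $\mathfrak U$ of $M$. The members of $\mathfrak U$ containing a given point form a cofiltered poset. Hence any space over $M$ is the colimit of the preimages of the members of $\mathfrak U$ \cite[Thm.~A.3.1]{lurie}. We conclude that
\[L_M\simeq\colim_{U\in\mathfrak U}L_U\simeq\colim_{U\in\mathfrak U}U\simeq M.\]
Group completion gives $M^{\gp}\simeq|\cM|^{\gp}\otimes_{\ku}H\bZ$, and $H\bZ$ is the cofiber of $\beta:\Sigma^2\ku\to\ku$.
\end{proof}

\begin{coroll}\label{coroll: dimension zero}
The groups $\pi_i\cK_0$ are finitely generated. If $H_*(X,\bZ)$ is free and concentrated in even degrees, then so is $\pi_*\cK_0$, and $\pi_{2i}\cK_0$ has rank $\sum_{j\leq i}b_{2j}(X)$.
\end{coroll}

\begin{proof}
For $d=0$, Theorem \ref{thm: bott} and the Dold--Thom theorem give an exact sequence
\[\cdots\to\pi_{i-2}\cK_0\to\pi_i\cK_0\to H_i(X,\bZ)\to\pi_{i-3}\cK_0\to\cdots.\]
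The claims follow by induction on $i$.
\end{proof}

\section{Rational maps and algebraic cycles}\label{section: cycles}

We return to an integral Cohen--Macaulay variety $X$. This section is devoted to the following theorem.

\begin{thm}\label{thm: cycles}
For $1\leq d\leq n$, the sequence $\cK_{d-1}\to\cK_d\to\cZ_d$ is a cofiber sequence.
\end{thm}

\subsection{Sheaves with a fixed support}
Let $V^\circ$ be a smooth integral affine variety of positive dimension. For smooth affine $T$, let $R(T)$ be the localization of $\cO(V^\circ\times T)$ at the functions that are nonzero on every fiber $V^\circ\times\tau$. We think of $\GL_r(R(T))$ as the group of families of rational maps $V^\circ\dashrightarrow\GL_r$.

\begin{lemma}\label{lemma: contractibility}
The rank identifies the realization of $T\mapsto K(R(T))$ with $\bZ$.
\end{lemma}

\begin{proof}
The Zariski stalks of $R$ are local rings. The presheaf of groupoids of finite projective $R$-modules is thus locally equivalent to $\bigsqcup_rB\GL_r(R(-))$. Since $K$-theory is the group completion of this groupoid, it suffices to show that each $|B\GL_r(R(-))|$ is contractible.

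Let $N_r(T)$ be the monoid of $r\times r$ matrices over $\cO(V^\circ\times T)$ whose determinant is nonzero on every fiber. Finitely many elements of $\GL_r(R(T))$ can be moved into $N_r(T)$ by one scalar in $N_r(T)$. So the homotopy fiber of $BN_r(T)\to B\GL_r(R(T))$ is the nerve of a directed preordered set, and this map is an equivalence.

It remains to see that $|N_r|$ is contractible. The presheaf $N_r$ is the union, over finite dimensional subspaces $E\subset\cO(V^\circ)$, of the open subschemes $\{\det\neq0\}$ of the vector spaces $E^{r\times r}$. Given fewer than $r$ columns, their span over $\bC(V^\circ)$ meets some coordinate axis trivially. It therefore meets $E^r$ in codimension at least $\dim E$. Hence the locus $\{\det=0\}$ has codimension at least $\dim E$, which tends to infinity.
\end{proof}

For a closed subset $V\subset X$, let $\Coh_V^{\leq j}\subset\Coh^{\leq j}$ be the substack of sheaves supported in $V$.

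\begin{prop}\label{prop: fixed support}
Let $d\geq1$. Suppose that $\dim V\leq d$ and that $V$ has $c$ components of dimension $d$. Taking multiplicities along these components gives a cofiber sequence
\[|\Coh_V^{\leq d-1}|^{\gp}\to|\Coh_V^{\leq d}|^{\gp}\to H\bZ^c.\]
\end{prop}

\begin{proof}
Let $T$ be smooth and affine, and let $j\in\{d-1,d\}$. Let $\mathsf A_j(T)$ be the abelian category of coherent sheaves on $X\times T$ whose support lies in $V\times T$ and has fibers of dimension $\leq j$. Let $\mathsf E_j(T)$ be the subcategory of $T$-flat objects.

We claim that every $\cG\in\mathsf A_j(T)$ is a quotient of an object of $\mathsf E_j(T)$. The sheaf $\cG$ is a module over $V'\times T$ for some thickening $V'$ of $V$, which settles the case $j=d$. Let $j=d-1$. Primary decomposition gives an ideal $J\subset\cO_{V'}$, zero or pure of dimension $d$, with $\dim\cO_{V'}/J<d$. By Lemma \ref{lemma: bertini}(a), some section $h$ of a twist of $\cO_{X\times T}$ annihilates $\cG$ and is injective on $J$ in every fiber. Then $\cO_{V'\times T}/hJ$ is flat with fibers of dimension $<d$, being an extension of the pullback of $\cO_{V'}/J$ by $J/hJ$. It has $\cG$ as a module, and the claim follows.

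Since $T$ is regular, a $(\dim T)$-th syzygy is flat. The resolution theorem gives $K(\mathsf E_j(T))\simeq K(\mathsf A_j(T))$.

In each $d$-dimensional component of $V$, choose a smooth dense affine open subset $V_i^\circ$ that is open in $V$ and trivializes $\cO(1)$. Let $R_i$ be the associated presheaf of rings. By formal smoothness, we can fix a retraction onto $V_i^\circ$ of its formal neighborhood in $X$. Restricting, pushing forward along these retractions, and localizing defines an exact functor
\[\mathsf A_d(T)\to\prod_{i=1}^c\{\text{finite }R_i(T)\text{-modules}\}.\]
By Lemma \ref{lemma: bertini}(a), every closed subset of $V\times T$ with fibers of dimension $<d$ is removed by these localizations. So the functor kills $\mathsf A_{d-1}(T)$, and on the subcategories of sheaves on the reduced scheme $V\times T$ it is the Serre quotient functor.

By Quillen's d\'evissage theorem these subcategories have the same $K$-theory as the $\mathsf A_j(T)$, and by his localization theorem a Serre quotient gives a cofiber sequence \cite{quillen}. The rings $R_i(T)$ are regular, so we obtain a cofiber sequence
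\[K(\mathsf E_{d-1}(T))\to K(\mathsf E_d(T))\to\prod_iK(R_i(T)).\]
A $T$-flat coherent sheaf on $V_i^\circ\times T$ is locally free at the generic point of each fiber. Hence the functor sends families to projective modules, whose ranks are the multiplicities, and it commutes with base change in $T$. The sequence is thus natural in $T$. We conclude by Lemmas \ref{lemma: K-theory} and \ref{lemma: contractibility}.
\end{proof}

\subsection{Varying the support}

\begin{proof}[Proof of Theorem \ref{thm: cycles}]
Consider the morphism of simplicial stacks
\[\cY_s=\big(\Coh^{\leq d}\times(\Coh^{\leq d-1})^s\big)^s\longrightarrow\cY'_s=(\Ch_d)^s.\]
The target is the bar construction of $\Ch_d$. The source is the diagonal of the double bar construction that first divides $\Coh^{\leq d}$ by $\Coh^{\leq d-1}$ and then forms the classifying space. The realization of this morphism is the delooping of $\cK_d/\cK_{d-1}\to\cZ_d$, a map of connected infinite loop spaces. It is enough to show that it is an isomorphism on homology with coefficients in each prime field $\bF$.

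\step{Step 1: adding bounds for the support.}
The support of a point of $\cY_s$ or $\cY'_s$ is the union of the supports of all its sheaves or cycles. Neither the simplicial operators nor the morphism $\cY_s\to\cY'_s$ enlarge supports. For $k\geq0$, let
\[\cY_s^{(k)}\subset\cY_s\times(\Ch_d)^{k+1}\]
be the locus of points $(y,Z_0,\dots,Z_k)$ such that the support of $y$ lies in the support of every $Z_i$. Define $\cY_s'^{(k)}$ in the same way. These constructible loci are closed, because in a family of sheaves or cycles over a curve, the support of the special member is the limit of the nearby supports. We give them the reduced structure.

As presheaves on smooth affine schemes, the $\cY_s^{(k)}$ form the \v Cech nerve of $\cY_s^{(0)}\to\cY_s$. This map is essentially surjective on $T$-points, since the support of a family lies in a relative complete intersection of dimension $d$. The same holds for $\cY'_s$, using the sum of the cycles. So $|\cY_s|$ and $|\cY'_s|$ are the colimits over $k$ of $|\cY_s^{(k)}|$ and $|\cY_s'^{(k)}|$.

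We may therefore fix $k$ and a connected component $B$ of $(\Ch_d)^{k+1}$. Let $\cW_\bullet\to\cW'_\bullet$ be the part of $\cY_\bullet^{(k)}\to\cY_\bullet'^{(k)}$ over the projective scheme $B$. We must show that it is a homology equivalence. Over a point $b=(Z_0,\dots,Z_k)$, it is the original construction applied to sheaves and cycles supported in $V=\bigcap\operatorname{Supp}Z_i$. By Proposition \ref{prop: fixed support},
\begin{equation}\label{eqn: fiberwise}
|\cW_\bullet|_b\to|\cW'_\bullet|_b\quad\text{is an equivalence for every }b\in B(\bC).
\end{equation}

\step{Step 2: base change.}
Let $\cW_{s,m}\subset\cW_s$ be the open substack where all the sheaves $\cF$ are $m$-regular and the numbers $h^0(\cF(m))$ have sum at most $h^0(\cO_X(1))^m$. These stacks are of finite type. As $m$ grows, they form an increasing sequence of simplicial substacks that exhausts $\cW_\bullet$. Define $\cW'_{s,m}$ by bounding the total degree of the $s$ cycles, with bounds that increase to infinity and are large enough that $\cW_{\bullet,m}$ maps to $\cW'_{\bullet,m}$.

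Fix $b\in B(\bC)$. For a stack $f:\cW\to B$ of finite type, let $\Delta^i(\cW)$ be the $i$-th cohomology of the cone of
\[(Rf_*\bF)_b\longrightarrow C^*(|\cW|_b,\bF).\]
By proper base change, it vanishes when $\cW$ is a projective scheme. This applies to $\cW'_{s,m}$.

We claim that for all $s,m,i$ there is $m'\geq m$ such that $\Delta^i(\cW_{s,m'})\to\Delta^i(\cW_{s,m})$ is zero. For each sheaf and each of the finitely many Hilbert polynomials occurring in $\cW_{s,m}$, take $Q^\circ\subset Q$ as in \eqref{eqn: quot}. Form the corresponding disjoint union of products, multiply by $B$, and impose the support conditions. We get a commutative square over $B$
\[\begin{array}{ccc}
\widetilde Q^\circ&\longrightarrow&\widetilde Q\\
\downarrow&&\downarrow\\
\cW_{s,m}&\longrightarrow&\cW_{s,m'}
\end{array}\]
for some $m'$ depending on $N$, with $\widetilde Q$ projective. For $N$ large, the left map is a fiber bundle with highly connected fibers, so it induces an isomorphism on $\Delta^i$. Since $\Delta^i(\widetilde Q)=0$, the claim follows.

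\step{Step 3: from the fibers to the total space.}
Let $\cG_m$ be the complex of sheaves on $B$ whose cohomology on an open set $U$ is the relative cohomology of $|\cW_{\bullet,m}|_U\to|\cW'_{\bullet,m}|_U$. In the spectral sequence of a simplicial space, only finitely many $s$ contribute to each degree. Hence the sheaves $\cH^i(\cG_m)$ are algebraically constructible, and they vanish for $i<0$.

By the same spectral sequence and Step 2, the pro-system of stalks $\cH^i(\cG_m)_b$ is isomorphic to the pro-system of relative cohomology groups of $|\cW_{\bullet,m}|_b\to|\cW'_{\bullet,m}|_b$. These groups are finite dimensional, and their duals have colimit zero by \eqref{eqn: fiberwise}. So both pro-systems are zero.

Fix $m$ and $i$. As $m'$ grows, the sets of points at which $\cH^i(\cG_{m'})\to\cH^i(\cG_m)$ is nonzero form a decreasing sequence of constructible subsets of $B(\bC)$ with empty intersection. Since $\bC$ is uncountable, one of them is empty. Thus $\cH^i(\cG_m)$ is pro-zero for every $i$, and hence so is $H^i(B,\cG_m)$. Dualizing and taking the colimit over $m$, we find that the relative homology of $|\cW_\bullet|\to|\cW'_\bullet|$ vanishes.
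\end{proof}

\section{Applications to the moduli of pure sheaves}

Throughout this section $1\leq d<n$, and the polarization and $p$ are arbitrary.

\subsection{The homotopy groups of the limit}

\begin{thm}\label{thm: main}
There is an equivalence $M^{\gp}\simeq\cK_{d,p}/\beta$. In particular $\pi_0M^{\gp}=\Gamma_p$, the space $M_\infty$ is weakly equivalent to a product of Eilenberg--MacLane spaces, and for $i\geq1$ there are exact sequences
\begin{equation}\label{eqn: main}
0\to\frac{\pi_i\cK_d}{\beta\,\pi_{i-2}\cK_{d,p}}\to\pi_iM_\infty\to\ker\big(\beta:\pi_{i-3}\cK_{d,p}\to\pi_{i-1}\cK_d\big)\to0.
\end{equation}
\end{thm}

\begin{proof}
Combine Theorem \ref{thm: stack}, Theorem \ref{thm: bott} and \eqref{eqn: EM}.
\end{proof}

Hilbert polynomials are integer valued, and those of linear sections of $X$ of dimension $\leq d$ span the polynomials of degree $\leq d$. It follows that $\pi_0\cK_d/\Gamma_p\cong\bZ^d$.

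\begin{coroll}\label{coroll: independence}
We have $\pi_iM_\infty\cong\pi_i(\cK_d/\beta)$ for $i=1$ and for $i\geq3$. There is an exact sequence
\[0\to\bZ^d\to\pi_2M_\infty\to\pi_2(\cK_d/\beta)\to0.\]
In particular, the rational homotopy type of $M_\infty$ is independent of $p$ and of the polarization.
\end{coroll}

\begin{proof}
For each integer $a$, the line bundle $\det R\Gamma(\cF(a))$ is multiplicative in $\cF$, so its degree defines a homomorphism $\pi_2\cK_d\to\bZ$. The class $\beta[\cF]$ is represented by the family $\cF\boxtimes\cO(1)$ over $\bP^1$, on which this degree is $P_\cF(a)$. Hence a class in $\pi_0\cK_d$ that is killed by $\beta$ has Hilbert polynomial zero, and so lies in $\Gamma_p$. Now compare \eqref{eqn: main} with the analogous sequence for $\cK_d/\beta$. The last assertion follows from \eqref{eqn: EM}.
\end{proof}

\subsection{Explicit computations}

\begin{coroll}\label{coroll: cellular}
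If $X$ is smooth and has an affine paving, then
\[M_\infty\simeq K(\bZ^d,2)\times\prod_{i=1}^{n-d}K\big(H_{2d+2i}(X,\bZ),2i\big).\]
For $X=\bP^n$ this is $K(\bZ^{d+1},2)\times\prod_{i=2}^{n-d}K(\bZ,2i)$.
\end{coroll}

\begin{proof}
For such a variety $\pi_i\cZ_j\cong H_{2j+i}(X,\bZ)$ for all $i\geq0$ \cite{lawson,limafilho}. These groups are free, and they vanish for odd $i$. By Corollary \ref{coroll: dimension zero} and Theorem \ref{thm: cycles}, each $\pi_*\cK_j$ is free and concentrated in even degrees. Moreover $\pi_{2i}\cK_d$ is a saturated subgroup of $\pi_{2i}\cK_n$, of rank $\sum_{j\leq d+i}b_{2j}(X)$.

Let $T$ be smooth. By localization and homotopy invariance, the structure sheaves of the closures of the cells split the $K$-theory of coherent sheaves on $X\times T$ into copies of $K(T)$. So $\cK_n$ is a sum of copies of $\ku$, and $\beta:\pi_{2i-2}\cK_n\to\pi_{2i}\cK_n$ is an isomorphism for $i\geq1$.

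It follows that $\beta:\pi_{2i-2}\cK_{d,p}\to\pi_{2i}\cK_d$ is injective with free cokernel. The cokernel has rank $b_{2d+2i}(X)$ for $i\geq2$, and rank $b_{2d+2}(X)+d$ for $i=1$. We conclude by Theorem \ref{thm: main}.
\end{proof}

\begin{coroll}\label{coroll: surfaces}
Let $X$ be a smooth surface and $d=1$. Then $\Gamma_p$ embeds in $\KU^0(X)$, and
\[M_\infty\simeq K(\KU^1(X),1)\times K(\KU^0(X)/\Gamma_p,2).\]
\end{coroll}

\begin{proof}
The cycle group $\cZ_2$ is the discrete group $\bZ$. By Theorem \ref{thm: cycles}, the map $\pi_i\cK_1\to\pi_i\cK_2$ is bijective for $i\geq1$ and injective for $i=0$. The same is true of the map $\pi_i\cK_2\to\KU^{-i}(X)$ from semi-topological to topological $K$-theory \cite{fhw}. Both maps commute with $\beta$. The result follows from \eqref{eqn: main} and Bott periodicity.
\end{proof}

In dimension three, the limit also detects cycles that are homologically trivial.

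\begin{coroll}\label{coroll: quintic}
Suppose that the group of $1$-cycles on $X$ modulo algebraic equivalence has infinite rank, as it does for a very general quintic threefold \cite{clemens}. For $d=1$, the group $\pi_3M_\infty$ has infinite rank, and the connected projective schemes $M_i$ of Definition \ref{defn: limit} satisfy $b_3(M_i)\to\infty$.
\end{coroll}

\begin{proof}
The group in the hypothesis is $\pi_0\cZ_1$ \cite{friedlander}. It is a quotient of $\pi_0\cK_1$, so $\Gamma_p$ has infinite rank.

The family $\cF\boxtimes\cO(1)$ over $\bP^1$ has constant cycle. Hence $\beta\,\Gamma_p$ maps to zero in $\pi_2\cZ_1$. By Theorem \ref{thm: cycles} it lies in the image of $\pi_2\cK_0$, which is finitely generated by Corollary \ref{coroll: dimension zero}. So the kernel of $\beta$ on $\Gamma_p$ has infinite rank, and by \eqref{eqn: main} so does $\pi_3M_\infty$. By \eqref{eqn: EM}, the vector space $H_3(M_\infty,\bQ)=\colim_iH_3(M_i,\bQ)$ is infinite dimensional.
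\end{proof}

\begin{thebibliography}{DHKSV}

\bibitem[AB83]{ab} M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983).

\bibitem[AH18]{ah} B.~Antieau and J.~Heller, \emph{Some remarks on topological $K$-theory of dg categories}, Proc. Amer. Math. Soc. \textbf{146} (2018).

\bibitem[Ben11]{benoist} O.~Benoist, \emph{Le th\'eor\`eme de Bertini en famille}, Bull. Soc. Math. France \textbf{139} (2011).

\bibitem[Bla16]{blanc} A.~Blanc, \emph{Topological $K$-theory of complex noncommutative spaces}, Compos. Math. \textbf{152} (2016).

\bibitem[Cle83]{clemens} H.~Clemens, \emph{Homological equivalence, modulo algebraic equivalence, is not finitely generated}, Publ. Math. IH\'ES \textbf{58} (1983).

\bibitem[DHKSV]{dhksv} B.~Davison, L.~Hennecart, T.~Kinjo, O.~Schiffmann and E.~Vasserot, \emph{Hecke operators on symplectic surfaces and $\chi$-independence}, arXiv:2607.01355.

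\bibitem[DI04]{di} D.~Dugger and D.~Isaksen, \emph{Topological hypercovers and $\bA^1$-realizations}, Math. Z. \textbf{246} (2004).

\bibitem[DT58]{dt} A.~Dold and R.~Thom, \emph{Quasifaserungen und unendliche symmetrische Produkte}, Ann. of Math. \textbf{67} (1958).

\bibitem[FHW04]{fhw} E.~Friedlander, C.~Haesemeyer and M.~Walker, \emph{Techniques, computations, and conjectures for semi-topological $K$-theory}, Math. Ann. \textbf{330} (2004).

\bibitem[Fog69]{fogarty} J.~Fogarty, \emph{Truncated Hilbert functors}, J. Reine Angew. Math. \textbf{234} (1969).

\bibitem[Fri91]{friedlander} E.~Friedlander, \emph{Algebraic cycles, Chow varieties, and Lawson homology}, Compos. Math. \textbf{77} (1991).

\bibitem[FS02]{fs} E.~Friedlander and A.~Suslin, \emph{The spectral sequence relating algebraic $K$-theory to motivic cohomology}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{35} (2002).

\bibitem[FW02]{fw} E.~Friedlander and M.~Walker, \emph{Semi-topological $K$-theory using function complexes}, Topology \textbf{41} (2002).

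\bibitem[Gai13]{gaitsgory} D.~Gaitsgory, \emph{Contractibility of the space of rational maps}, Invent. Math. \textbf{191} (2013).

\bibitem[GGN15]{ggn} D.~Gepner, M.~Groth and T.~Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem[GLL15]{gll} O.~Gabber, Q.~Liu and D.~Lorenzini, \emph{Hypersurfaces in projective schemes and a moving lemma}, Duke Math. J. \textbf{164} (2015).

\bibitem[Gro19]{gross} J.~Gross, \emph{The homology of moduli stacks of complexes}, arXiv:1907.03269.

\bibitem[Har66]{hartshorne} R.~Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ. Math. IH\'ES \textbf{29} (1966).

\bibitem[HHJ21]{hhj} D.~Halpern-Leistner, A.~Fernandez Herrero and T.~Jones, \emph{Moduli spaces of sheaves via affine Grassmannians}, arXiv preprint, July 2021.

\bibitem[HJNTY]{hjnty} M.~Hoyois, J.~Jelisiejew, D.~Nardin, B.~Totaro and M.~Yakerson, \emph{The Hilbert scheme of infinite affine space and algebraic $K$-theory}, arXiv:2002.11439.

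\bibitem[HL10]{hl} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Law89]{lawson} H.~B. Lawson, \emph{Algebraic cycles and homotopy theory}, Ann. of Math. \textbf{129} (1989).

\bibitem[Law09]{tlawson} T.~Lawson, \emph{The Bott cofiber sequence in deformation $K$-theory and simultaneous similarity in $U(n)$}, Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009).

\bibitem[Lev08]{levine} M.~Levine, \emph{The homotopy coniveau tower}, J. Topol. \textbf{1} (2008).

\bibitem[LF92]{limafilho} P.~Lima-Filho, \emph{Lawson homology for quasiprojective varieties}, Compos. Math. \textbf{84} (1992).

\bibitem[Lur17]{lurie} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[MS23]{ms} D.~Maulik and J.~Shen, \emph{Cohomological $\chi$-independence for moduli of one-dimensional sheaves and moduli of Higgs bundles}, Geom. Topol. \textbf{27} (2023).

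\bibitem[MS76]{mcduff} D.~McDuff and G.~Segal, \emph{Homology fibrations and the ``group-completion'' theorem}, Invent. Math. \textbf{31} (1976).

\bibitem[Nee85]{neeman} A.~Neeman, \emph{The topology of quotient varieties}, Ann. of Math. \textbf{122} (1985).

\bibitem[PSSZ24]{pssz} W.~Pi, J.~Shen, F.~Si and F.~Zhang, \emph{Cohomological stabilization, perverse filtrations, and refined BPS invariants for del Pezzo surfaces}, arXiv:2406.10004.

\bibitem[Qui73]{quillen} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. \textbf{341}, Springer, 1973.

\bibitem[Ram11]{ramras} D.~Ramras, \emph{The stable moduli space of flat connections over a surface}, Trans. Amer. Math. Soc. \textbf{363} (2011).

\bibitem[Sch89]{schwarz} G.~Schwarz, \emph{The topology of algebraic quotients}, in Topological methods in algebraic transformation groups, Progr. Math. \textbf{80}, Birkh\"auser, 1989.

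\bibitem[Seg77]{segal} G.~Segal, \emph{$K$-homology theory and algebraic $K$-theory}, Lecture Notes in Math. \textbf{575}, Springer, 1977.

\bibitem[Sim94]{simpson} C.~Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES \textbf{79} (1994).

\bibitem[Wal02]{walker} M.~Walker, \emph{Semi-topological $K$-homology and Thomason's theorem}, $K$-Theory \textbf{26} (2002).

\end{thebibliography}
\end{document}
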